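\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{corollary}{\bf Corollary}

\begin{document}
\title{Positivity of Symmetric Rational Functions in Many Variables: A Question of Straub and Zudilin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $e_k$ be the elementary symmetric polynomials in $n$ variables and let $c_2,\ldots,c_n\geq 0$. We show that, once $n$ exceeds an absolute constant, $(1-e_1+c_2e_2+\cdots+c_ne_n)^{-1}$ has only positive Taylor coefficients if and only if those of the $n$ monomials $x_1\cdots x_N$, $N\le n$, are positive. This answers a question of Straub and Zudilin (2015) for such functions.
\end{abstract}

\section{Introduction}
Many classical positivity problems concern the Taylor coefficients of
\begin{equation}\label{F}
F=\frac1Q,\qquad Q=1-e_1+\sum_{k=2}^n c_ke_k,\qquad c_2,\ldots,c_n\geq 0,
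\end{equation}
where $e_k=e_k(x_1,\ldots,x_n)$ is the $k$th elementary symmetric polynomial. With $n=3$ this form includes the functions of Szeg\H{o} (1933) and of Askey and Gasper (1977). With $n=4$ it includes the Lewy--Askey function, treated by Scott and Sokal (2014), and those proposed by Kauers (2007) and by Kauers and Zeilberger (2008). The case $Q=1-e_1+n!\,e_n$ was raised by Gillis, Reznick and Zeilberger (1983) and settled by Yu (2019), after work of Kauers (2007) and Pillwein (2019) on small $n$.

Straub and Zudilin (2015, Question~1.1) looked for a general principle. Call a series \emph{positive} if all its coefficients are. They asked under what natural conditions the reciprocal of a linear combination of $e_0,\ldots,e_n$ is positive as soon as its diagonal is, and whether positivity of $F(x_1,\ldots,x_{n-1},0)$ is such a condition. They proved that it is for $n=2$. The question is posed again by Baryshnikov, Melczer, Pemantle and Straub (2018).

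We show that the answer is yes for every function (\ref{F}) with $n\geq n_0$, where $n_0$ is an absolute constant. Much less is needed, in fact: only the coefficients of $x_1\cdots x_N$, $1\le N\leq n$, have to be checked. Thus $n$ explicit polynomial inequalities in $c_2,\ldots,c_n$ describe the whole positivity region. In particular we find the best constant $c$ in $(1-e_1+ce_r)^{-1}$ for all but finitely many pairs $(n,r)$. To our knowledge it was not known for any pair with $n\geq5$ and $r<n$. For $n<n_0$ we prove less, namely that it suffices to check the monomials whose exponents differ by at most one. A reduction of this kind for $1-e_1+n!\,e_n$ is stated without proof by Gillis, Reznick and Zeilberger (1983, Proposition~3).

The plan comes from Yu (2019). He collapses the denominator to a trinomial in one variable, uses a positive root of the trinomial to locate the zeros of its real-rooted coefficient polynomials, and restores the variables by showing that $n!\,e_n$ is small against $e_1^n$ from degree $2n$ on. We collapse a general $Q$ in the same way. We then locate a positive root of a slightly damped polynomial and pay for the damping from degree $2n$ on. The degrees between $n$ and $2n$ require a separate descent on the number of variables. Section~2 contains the details.

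\section{Proof of Main Result}
Write $[H]_\mu$ for the coefficient of $x^\mu$ in $H$, and $|\mu|$ for the degree of $x^\mu$. Let $\delta_i$ be the $i$th unit vector and $\delta_S=\sum_{i\in S}\delta_i$. Call $\mu$ \emph{balanced} if its entries differ by at most one. Put $\gamma_k=c_k/k!$, $R_k=k!\,e_k$, and
$$q(u)=1-u+\sum_{k=2}^n\gamma_ku^k,\qquad \frac1{q(u)}=\sum_{N\geq0}z_Nu^N,$$
with $z_N=0$ for $N<0$. The polynomials $R_k$ and $e_1^k$ have the same squarefree terms, so for $N\leq n$ the coefficient of $x_1\cdots x_N$ in $F$ is $N!\,z_N$. We call $Q$ \emph{admissible} if $z_0,\ldots,z_n\geq0$. All estimates for large $n$ below are uniform in $c_2,\ldots,c_n$.

\begin{lemma}\label{basic}
(a) If $z_0,\ldots,z_N\geq0$, then $F$ has nonnegative coefficients in degrees up to $N$.

(b) If $q$ has a positive root, then $z_N\geq0$ for all $N$.
\end{lemma}
\begin{proof}
The polynomial $D=\sum_k\gamma_k(e_1^k-R_k)$ has nonnegative coefficients, and $F=\sum_{j\geq0}D^j/q(e_1)^{j+1}$. This gives (a). Part (b) follows Yu (2019, Lemma~2). If $q(\tau)=0$ with $\tau>0$, then
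$$q(u)=\Big(1-\frac u\tau\Big)\Big(1-\sum_{j\geq1}u^j\sum_{k>j}\gamma_k\tau^{k-j}\Big),$$
and the reciprocal of each factor has nonnegative coefficients.
\end{proof}

The number $z_N$ is the total weight of the tilings of $N$ cells in a row, where a single cell has weight $1$ and a tile of length $k\ge2$ has weight $-\gamma_k$. Looking at the last tile, or at the tile that may straddle a given cut, we get
\begin{align}
z_N&=z_{N-1}-\sum_k\gamma_kz_{N-k}\qquad(N\geq1),\label{rec}\\
z_{a+b}&=z_az_b-\sum_k\gamma_k\sum_{j=1}^{k-1}z_{a-j}z_{b-k+j}\qquad(a,b\geq0).\label{cut}
\end{align}

\begin{lemma}\label{flat}
Let $Q$ be admissible. Then $z_N>0$ for $0\le N<n$, and the ratios $\eta_N=z_N/z_{N-1}$ satisfy $1=\eta_1\geq\eta_2\geq\cdots\geq\eta_n$ and $\eta_{\lfloor n/2\rfloor}\geq1/2$. For large $n$ there is $\theta=O(n^{-1/8})$ such that
$$\log(\eta_a/\eta_b)\leq\theta\qquad(\sqrt n\leq a\leq b\leq n/2).$$
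\end{lemma}
\begin{proof}
If the first zero of the sequence were $z_N$ with $N<n$, then some $\gamma_k$ with $k\leq N$ would be positive, and (\ref{rec}) would give $z_{N+1}<0$. Next, (\ref{rec}) can be written as
\begin{equation}\label{ric}
\eta_N+\sum_{k\leq N}\frac{\gamma_k}{\eta_{N-1}\cdots\eta_{N-k+1}}=1,
\end{equation}
so $\eta_N$ is nonincreasing, by induction.

Let $b=\lfloor n/2\rfloor$ and $w_k=\gamma_kz_{b-k}/z_{b-1}$. Since the ratios decrease, $z_{b-j}z_{b-k+j}\geq z_bz_{b-k}$ for $0<j<k$. Using this in (\ref{cut}) with $a=b$, and recalling that $z_{2b}\geq0$, we obtain
$$\sum_k(k-1)w_k\leq\eta_b,\qquad\text{while}\qquad\sum_kw_k=1-\eta_b.$$
Hence $\eta_b\geq1/2$.

Put $K=\lfloor n^{1/4}\rfloor$. Some $a\in\{K,2K,\ldots,K^2\}$ has $\eta_a-\eta_{a+K}\leq1/(2K)$, because these $K$ differences add up to at most $1/2$. Let $x=\eta_b/\eta_a\le1$. From (\ref{ric}), the bound $w_k\leq\gamma_k\eta_b^{1-k}$ and Bernoulli's inequality,
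$$1-\eta_{a+K}\geq\sum_{k\leq K}\gamma_k\eta_a^{1-k}\geq\sum_{k\leq K}w_kx^{k-1}\geq1-\eta_b-\frac1K-\eta_b(1-x).$$
As $\eta_b=x\eta_a$, this yields $\eta_a(1-x)^2\leq3/(2K)$, so $1-x=O(n^{-1/8})$. Since $a\leq\sqrt n$, we may take $\theta=-\log x$.
\end{proof}

In the next two lemmas $v_N=\log\eta_N$, and $I$ is the set of integers in $[n/8,n/4]$. For large $n$, telescoping gives
\begin{equation}\label{tel}
\frac1{|I|}\sum_{a\in I}(v_{a-j}-v_a)\leq\frac{9j\theta}n\qquad(1\leq j\leq n/16).
\end{equation}

\begin{lemma}\label{root}
If $Q$ is admissible and $n$ is large, then
$$q^*(u)=1-u+\sum_k e^{-k^2/(28n)}\gamma_ku^k$$
has a positive root.
\end{lemma}
\begin{proof}
Let $\rho\in[1/2,1]$ be the geometric mean of $\eta_a$ over $a\in I$. Drop the terms with $k>n/16$ from (\ref{ric}) and average over $N\in I$. By Jensen's inequality and (\ref{tel}),
\begin{equation}\label{jen}
\rho+\sum_{k\leq n/16}e^{-5\theta k^2/n}\gamma_k\rho^{1-k}\leq1.
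\end{equation}
For the other $k$, note that $z_k\geq0$ forces $\gamma_k\leq z_{k-1}$. Also $\eta_i/\rho$ is at most $2$ for every $i$, and at most $e^\theta$ for $i\geq\sqrt n$. Therefore
$$\gamma_k\rho^{1-k}\leq\prod_{i=1}^{k-1}\frac{\eta_i}\rho\leq2^{\sqrt n}e^{n\theta}=e^{o(n)}.$$
Set $\sigma=\rho e^{-1/(100n)}$, so that $\sigma\leq\rho-1/(400n)$, and consider
$$\sigma q^*(1/\sigma)=\sigma-1+\sum_ke^{-k^2/(28n)+(k-1)/(100n)}\gamma_k\rho^{1-k}.$$
For large $n$ the terms with $k\leq n/16$ are bounded by the corresponding terms of (\ref{jen}). The remaining terms have an exponentially small sum. Hence $q^*(1/\sigma)<0<q^*(0)$.
\end{proof}

\begin{lemma}\label{step}
Let $Q$ be admissible and $n$ large. For $2\leq k\leq n$ put
$$\kappa_k=\frac{k(k-1)}{4n(n-k+1)},\qquad\tilde c_k=\frac{c_k}{1+\kappa_k}.$$
Then $\tilde Q=1-e_1+\sum_{k=2}^n\tilde c_ke_k$, taken in $n+1$ variables, is admissible.
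\end{lemma}
\begin{proof}
Let $\tilde q$ and $\tilde z_N$ correspond to $\tilde Q$, and write $1/q^2=\sum y_Mu^M$. The expansion $1/\tilde q=\sum_j(q-\tilde q)^j/q^{j+1}$ shows that $\tilde z_0,\ldots,\tilde z_n\geq0$ and
\begin{equation}\label{gain}
\tilde z_{n+1}\geq z_{n+1}+\sum_k\frac{\kappa_k}{1+\kappa_k}\gamma_ky_{n+1-k}.
\end{equation}
For $a\in I$, take (\ref{cut}) for the pair $(a,n+1-a)$ and subtract $\eta_a$ times (\ref{cut}) for the pair $(a-1,n+1-a)$. Discard the term $\eta_az_n\geq0$ and average over $a$. With the convention $\eta_0=\infty$, the result is
$$-z_{n+1}\leq\sum_k\gamma_kT_k,\qquad T_k=\frac1{|I|}\sum_{a\in I}\ \sum_{\substack{a-k<i<a\\ i\geq0}}z_iz_{n+1-k-i}\Big(1-\frac{\eta_a}{\eta_i}\Big).$$

Fix $k$, and put $M=n+1-k$ and $P_i=z_iz_{M-i}$. By (\ref{gain}) it is enough to show that $T_k\leq y_M\kappa_k/(1+\kappa_k)$. The $P_i$ add up to $y_M$. They are symmetric about $M/2$ and nondecreasing up to that point, since the ratios $\eta_N$ decrease. Thus
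\begin{equation}\label{P}
P_i\leq\frac{y_M}{M-2i+1}\qquad(0\leq i\leq M/2).
\end{equation}

Suppose $k\leq n/16$. Then (\ref{P}) gives $P_i\leq3y_M/n$ for $i\leq n/4$. As $1-\eta_a/\eta_i\leq v_i-v_a$, it follows from (\ref{tel}) that $T_k\leq14\theta k(k-1)y_M/n^2$. This suffices for large $n$, because $\kappa_k/(1+\kappa_k)\geq k(k-1)/(5n^2)$.

Suppose $k>n/16$ and $M\geq n/20$. Then $\kappa_k$ is bounded away from zero, whereas Lemma~\ref{flat} and (\ref{P}) give $T_k\leq\theta y_M+\sum_{i<\sqrt n}P_i=o(1)\,y_M$.

Finally suppose $M<n/20$, so that $\kappa_k\geq3$. We have $1-\eta_a/\eta_i\leq1/2$ for $i\geq1$, and $P_0\leq y_M/2$ by (\ref{P}). Hence $T_k\leq(y_M+P_0)/2\leq3y_M/4$.
\end{proof}

We now return to several variables. The following lemma holds for every $n\ge2$.

\begin{lemma}\label{schur}
Suppose that $F$ has nonnegative coefficients in degrees below $N$. Let $|\nu|<N$, and let $i\neq j$ with $\nu_i\geq\nu_j$.

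(a) If $H=F^2$, or if $H=\phi(e_1)F$ for a series $\phi$ with nonnegative coefficients, then
$$(\nu_i+1)[H]_{\nu+\delta_i}\geq(\nu_j+1)[H]_{\nu+\delta_j}.$$

(b) We have $[F^2]_{\nu-\delta_i}\geq[F^2]_{\nu-\delta_j}$.

(c) Among all $\mu$ with $|\mu|=N$, the number $\mu_1!\cdots\mu_n!\,[F]_\mu$ is smallest when $\mu$ is balanced.
\end{lemma}
\begin{proof}
Write $Q=Q_0-(x_i+x_j)Q_1+x_ix_jQ_2$, where $Q_0,Q_1,Q_2$ involve only the other variables. If primes refer to those variables, then $Q_1=1-\sum_kc_ke'_{k-1}$ and $Q_2=\sum_kc_ke'_{k-2}$. So $1/Q_1$ and $Q_2$ have nonnegative coefficients. For $\beta=1,2$,
\begin{align}
(\partial_i-\partial_j)F^\beta&=\beta(x_i-x_j)Q_2F^{\beta+1},\label{d1}\\
(x_i\partial_i-x_j\partial_j)F^\beta&=\beta(x_i-x_j)Q_1F^{\beta+1}.\notag
\end{align}
Consequently
$$[(\partial_i-\partial_j)F^\beta]_\nu=(\nu_i-\nu_j)[F^\beta Q_2/Q_1]_\nu,\qquad[(x_i-x_j)F^2]_\nu=(\nu_i-\nu_j)[F/Q_1]_\nu.$$
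These numbers are nonnegative, which proves (b), and (a) for $H=F$ and $H=F^2$.

For a symmetric $H$, the series $(\partial_i-\partial_j)H$ is antisymmetric in $x_i,x_j$. Part (a) says that its coefficients of degree below $N$ are nonnegative when $\nu_i>\nu_j$; they vanish when $\nu_i=\nu_j$. Multiplication by $e_1$ preserves this sign pattern and commutes with $\partial_i-\partial_j$. This gives the rest of (a).

For (c), suppose $\mu_i\geq\mu_j+2$ and apply (a) to $F$ with $\nu=\mu-\delta_i$. It shows that passing from $\mu$ to $\mu-\delta_i+\delta_j$ does not increase the number in question. Finitely many such moves lead to a balanced exponent, and all balanced exponents of degree $N$ are permutations of one another.
\end{proof}

\begin{lemma}\label{high}
Let $Q$ be admissible, $n$ large and $N\geq2n$. If the coefficients of $F$ are nonnegative in degrees below $N$, then they are nonnegative in degree $N$.
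\end{lemma}
\begin{proof}
By Lemma~\ref{schur}(c) we need only consider a balanced $\mu$ of degree $N$. All its entries are at least $2$. By Lemmas~\ref{root} and \ref{basic}(b), the series $1/q^*$ has nonnegative coefficients. Setting $H=F/q^*(e_1)$, we have
$$F=\frac1{q^*(e_1)}+\sum_k\gamma_k\big(e^{-k^2/(28n)}e_1^k-R_k\big)H.$$
It therefore suffices to prove that
\begin{equation}\label{dom}
[e_1^kH]_\mu\geq e^{k^2/(28n)}[R_kH]_\mu\qquad(2\leq k\leq n).
\end{equation}

Let $1\leq j<k$ and $L=e_1^{k-j-1}H$. This series has nonnegative coefficients in degrees below $N$, and Lemma~\ref{schur}(a) applies to it. Take a set $U$ of $j+1$ indices and a pair $\{a,b\}\subseteq U$, labelled so that $\mu_a\leq\mu_b$, and put $S=U\setminus\{b\}$. Lemma~\ref{schur}(a), with $\nu=\mu-\delta_U-\delta_a$, gives
$$[L]_{\mu-\delta_U}\leq\frac{\mu_b}{\mu_a-1}[L]_{\mu-\delta_S-\delta_a}\leq3[L]_{\mu-\delta_S-\delta_a}.$$
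Sum over $U$ and $\{a,b\}$. Each $(S,a)$ with $a\in S$ arises at most $n$ times, and the monomials $x_a\prod_{s\in S}x_s$ add up to $e_1e_j-(j+1)e_{j+1}$. Hence
$$\binom{j+1}2[e_{j+1}L]_\mu\leq3n\big[(e_1e_j-(j+1)e_{j+1})L\big]_\mu,$$
which is the same as
$$[R_je_1^{k-j}H]_\mu\geq\Big(1+\frac j{6n}\Big)[R_{j+1}e_1^{k-j-1}H]_\mu.$$
Chain these inequalities for $j=1,\ldots,k-1$. Since $\log(1+j/(6n))\geq j/(7n)$ and $k(k-1)\geq k^2/2$, we obtain (\ref{dom}).
\end{proof}

\begin{lemma}\label{middle}
Let $n<N<2n$, and define $\tilde Q$ as in Lemma~\ref{step}. Suppose that the coefficients of $F$ are nonnegative in degrees below $N$, and that those of $1/\tilde Q$ are nonnegative in degrees up to $N$. Then the coefficients of $F$ are nonnegative in degree $N$.
\end{lemma}
\begin{proof}
By Lemma~\ref{schur}(c) it is enough to treat $\mu=(2,\ldots,2,1,\ldots,1)$, where $\mu_1=2$. Let $E$ be the restriction of $1/\tilde Q$ to $x_{n+1}=0$, and let $G=E^2$. Put
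$$\Sigma_k=\sum_T[G]_{\mu-2\delta_1-\delta_T},$$
where $T$ runs over the $(k-2)$-subsets of $\{2,\ldots,n\}$. Apply (\ref{d1}) to $1/\tilde Q$ with $\beta=1$, $i=1$ and $j=n+1$, and read off the coefficient of $x^{\mu-\delta_1}$. This gives
\begin{equation}\label{split}
2[E]_\mu=[1/\tilde Q]_{\mu-\delta_1+\delta_{n+1}}+\sum_k\tilde c_k\Sigma_k\geq\sum_k\tilde c_k\Sigma_k.
\end{equation}
Next, $F=E-\sum_k\kappa_k\tilde c_ke_kEF$. In degrees below $N$, the coefficients of $F$ therefore lie between $0$ and those of $E$. Using the identity once more,
\begin{equation}\label{loss}
[F]_\mu\geq[E]_\mu-\sum_k\kappa_k\tilde c_k[e_kG]_\mu.
\end{equation}

We compare $[e_kG]_\mu$ with $\Sigma_k$ by applying Lemma~\ref{schur} to $E$. Let $a,b$ be distinct indices outside $T\cup\{1\}$. Parts (b) and (a), in this order, give
$$[G]_{\mu-\delta_T-\delta_a-\delta_b}\leq[G]_{\mu-\delta_T-\delta_1-\delta_b}\leq2[G]_{\mu-\delta_T-2\delta_1},$$
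where the second inequality does not involve $a$. Thus $[G]_{\mu-\delta_S}\leq2[G]_{\mu-2\delta_1-\delta_T}$ whenever $|S|=k$ and $T\subseteq S\setminus\{1\}$ has $k-2$ elements.

If $1\notin S$, there are $\binom k2$ choices of $T$, and each $T$ lies in $\binom{n-k+1}2$ such sets $S$. If $1\in S$, the corresponding numbers are $k-1$ and $n-k+1$. Hence
$$[e_kG]_\mu\leq2\Big(\frac{(n-k+1)(n-k)}{k(k-1)}+\frac{n-k+1}{k-1}\Big)\Sigma_k=\frac{\Sigma_k}{2\kappa_k}.$$
Together with (\ref{split}) and (\ref{loss}), this shows that $[F]_\mu\geq0$.
\end{proof}

\begin{theorem}\label{main}
Let $F$ be as in (\ref{F}).

(i) For every $n\ge2$, all coefficients of $F$ are nonnegative (respectively, positive) if and only if those with balanced exponents are.

(ii) There is an absolute constant $n_0$ with the following property. For $n\geq n_0$, all coefficients of $F$ are nonnegative (respectively, positive) if and only if $z_1,\ldots,z_n$ are. In particular, $F$ is positive whenever $F(x_1,\ldots,x_{n-1},0)$ is positive and the diagonal coefficient $[F]_{(1,\ldots,1)}$ is positive.
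\end{theorem}
\begin{proof}
Part (i) follows from Lemma~\ref{schur}(c) by induction on the degree.

In (ii) the condition is plainly necessary. Choose $n_0$ so that Lemmas~\ref{flat}, \ref{root}, \ref{step} and \ref{high} hold for $n\geq n_0$. We show by induction on $N$ that, for all $n\geq n_0$ and all admissible $Q$, the coefficients of degree $N$ are nonnegative. For fixed $N$ we use downward induction on $n$. If $n\geq N$, apply Lemma~\ref{basic}(a). If $n<N<2n$, then $\tilde Q$ is admissible by Lemma~\ref{step}, and the two induction hypotheses allow us to apply Lemma~\ref{middle}. If $N\geq2n$, apply Lemma~\ref{high}.

Now suppose $z_1,\ldots,z_n>0$. Let $C=\sum_kc_ke_k$ and $F_s=(1-e_1+sC)^{-1}$. By continuity, $1-e_1+s_0C$ is admissible for some $s_0>1$. Since $F_s=\sum_j(s_0-s)^jC^jF_{s_0}^{j+1}$, each coefficient of $F_s$ is a polynomial in $s_0-s$ with nonnegative coefficients. It is positive at $s=0$, hence also at $s=1$.
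\end{proof}

For a trinomial denominator, the best constant is determined by the extreme root of one of Yu's real-rooted polynomials.

\begin{corollary}\label{tri}
Let $n\geq n_0$ and $2\leq r\leq n$, and let $\alpha$ be the largest root of
$$\sum_{j=0}^{\lfloor n/r\rfloor}(-1)^j\binom{n-(r-1)j}js^{\lfloor n/r\rfloor-j}.$$
Then $(1-e_1+ce_r)^{-1}$, in $n$ variables, has only nonnegative coefficients if and only if $c\leq r!/\alpha$. This bound equals $r!/(n-r+1)$ when $n<2r$, and $1/(2\cos^2(\pi/(n+1)))$ when $r=2$.
\end{corollary}
\begin{proof}
The case $c\leq0$ is clear, so let $\gamma=c/r!>0$. Here
$$z_N=\sum_{j\le N/r}\binom{N-(r-1)j}j(-\gamma)^j.$$
By Yu (2019, Lemma~3), for $N\geq r$ this polynomial in $\gamma$ has only real, positive zeros. Let $g_N$ be the least of them, so that $g_n=1/\alpha$. By (\ref{rec}) and induction, $z_{N+1}(g_N)=-g_Nz_{N+1-r}(g_N)<0$, so $g_{N+1}<g_N$. Hence the denominator is admissible if $\gamma\leq g_n$.

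If $\gamma>g_n$, take the least $N$ with $\gamma>g_N$. On $[0,\gamma]$ we have $-z_N'=\sum_iz_iz_{N-r-i}\geq0$. So the nonconstant polynomial $z_N$ is strictly decreasing there, and $z_N(\gamma)<0$. The criterion now follows from Theorem~\ref{main}. The explicit values come from a linear polynomial and a Chebyshev polynomial, respectively.
\end{proof}

{\bf Remark.} The criterion $z_1,\ldots,z_n\geq0$ needs both hypotheses.

First, if $(1-e_1+ce_2)^{-1}$ has nonnegative coefficients, then by Pringsheim's theorem $1-nu+c\binom n2u^2$ has a positive root, so $c\leq n/(2n-2)$. For $2\le n\leq7$ this is smaller than the bound in Corollary~\ref{tri}. Thus $n_0\geq8$. Our estimates are effective but crude, and we have not computed a value of $n_0$.

Second, drop the sign condition and choose $c_2,\ldots,c_n$ so that $z_2=1/4$ and $z_N=1$ for the other $N\leq n$. Then $c_2=3/2$, and the coefficient of $x_1^3x_2$ in $F$ is $4-3c_2<0$.

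We leave open whether the diagonal itself can replace the balanced exponents in Theorem~\ref{main}(i) for $3\le n<n_0$. Nor do we treat coefficients $c_k$ of mixed sign, which occur in the three-variable conjecture of Straub and Zudilin (2015).

\end{document}
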